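\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\Rc}{R_{\operatorname{cls}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Universal lattices over real multiquadratic fields]{Degree-independent exponents for universal lattices and indecomposable elements in real multiquadratic fields}
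\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{universal quadratic form, quadratic lattice, indecomposable elements, ambiguous ideal}

\begin{document}

\begin{abstract}
We prove that a real multiquadratic field of discriminant $\Delta$ has at least $\Delta^{2/5}$ indecomposable elements modulo totally positive units, and no classical universal lattice of rank below $\Delta^{2/5}$, apart from a proportion of fields that is exponentially small in the degree. The exponent can never exceed $1/2$, and we reach $1/2-\varepsilon$ for a positive proportion of the fields of each degree. These results are unconditional. Assuming the continued fraction estimate on which Man's density one bounds rest, we also improve the exponents in those bounds in every degree $2^n\ge4$, from order $4^{-n}$ to order $2^{-n}$.
\end{abstract}
\maketitle

\section{Introduction}

Since Lagrange it has been known that four variables are enough for a positive definite quadratic form to represent every positive integer. Over a totally real field $K$ the corresponding task is to represent the set $\mc O_K^+$ of totally positive integers, and this is much harder. Siegel \cite{Si} found that sums of squares succeed only over $\Q$ and $\Q(\sqrt5)$. The obstruction comes from the \emph{indecomposable} elements of $\mc O_K^+$, those which are not a sum of two elements of $\mc O_K^+$. We write $\iota(K)$ for their number modulo totally positive units.

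A totally positive definite quadratic $\mc O_K$-lattice $(\Lambda,Q)$ is \emph{universal} if $Q(\Lambda)=\mc O_K^+\cup\{0\}$. It is \emph{classical} if the symmetric bilinear form $B$ with $B(v,v)=Q(v)$ takes values in $\mc O_K$. Let $R(K)$ be the least rank of a universal lattice, and $\Rc(K)$ the least rank of a classical one. Both are finite \cite{HKK}.

These ranks are unbounded among real quadratic fields \cite{BK} and among multiquadratic fields of any given degree \cite{KS}. For typical fields, Kala, Yatsyna and \.Zmija \cite{KYZ} give the bounds $\Rc(K)\ge\Delta_K^{1/12-\varepsilon}$ and $R(K)\ge\Delta_K^{1/24-\varepsilon}$ in the quadratic case. From their work Man \cite[Theorems 1.1 and 1.2]{Man} deduced that almost all real multiquadratic fields of degree $2^n\ge4$ satisfy
\begin{equation}\label{eq:man}
\Rc(K),\ \iota(K)\ge\Delta_K^{\frac1{12(2^n-1)^2}-\varepsilon},\qquad
R(K)\ge\Delta_K^{\frac1{12(2^n-1)(2^{n+1}-1)}-\varepsilon},
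\end{equation}
with $\frac1{72}$ in place of $\frac1{108}$ when $n=2$. Larger exponents are known under additional assumptions. Kala and Man \cite{KM} treat biquadratic fields of unit signature rank at least $3$. Oller \cite{Ol} treats cubic fields of signature rank at least $2$, and primitive fields whose codifferent has a totally positive generator. Yatsyna \cite{Ya2} treats cyclic fields of prime conductor.

The exponents in \eqref{eq:man} decay like the inverse square of the degree. Our main result replaces them by absolute constants, at the price of an exceptional set whose density is exponentially small in the degree. Densities always refer to the ordering by discriminant of the real multiquadratic fields of a fixed degree.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. For every $n\ge2$, the real multiquadratic fields $K$ of degree $2^n$ satisfy
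\[
\Rc(K)\ge\Delta_K^{2/5},\qquad \iota(K)\ge\Delta_K^{2/5},\qquad R(K)\ge\Delta_K^{1/5}
\]
outside a set of upper density at most $C\exp(-c\,2^n)$.
\end{thm}

The next theorem shows how far the exponent $2/5$ could be raised.

\begin{thm}\label{thm:opt}
Let $n\ge2$ and $\varepsilon>0$. Every real multiquadratic field $K$ of degree $2^n$ satisfies $\Rc(K),\iota(K)\ll_{n,\varepsilon}\Delta_K^{1/2+\varepsilon}$. Those which satisfy
\[
\Rc(K)\ge\Delta_K^{1/2-\varepsilon},\qquad \iota(K)\ge\Delta_K^{1/2-\varepsilon},\qquad R(K)\ge\Delta_K^{1/4-\varepsilon}
\]
have positive lower density.
\end{thm}

We also improve \eqref{eq:man} on a set of density one, starting from the same input as \cite{Man}. For squarefree $D>1$ let $\omega_D=\frac{1+\sqrt D}2$ if $D\equiv1\pmod4$ and $\omega_D=\sqrt D$ otherwise, and write $-\overline{\omega_D}=[u_0;u_1,u_2,\ldots]$. For $\tau>0$ consider the following statement.
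\begin{quote}
$\mathrm{CF}(\tau)$: There is $\sigma>0$ such that only $O(Y^{1-\sigma})$ squarefree $D\le Y$ satisfy $u_i\le D^\tau$ for all odd $i$.
\end{quote}
The estimate of \cite{KYZ} quoted as \cite[Proposition 3.3]{Man}, on which \eqref{eq:man} rests, gives $\mathrm{CF}(\tau)$ for every $\tau<\frac1{12}$.

\begin{thm}\label{thm:one}
Assume $\mathrm{CF}(\tau)$, and let $n\ge2$ and $\varepsilon>0$. Then almost all real multiquadratic fields $K$ of degree $2^n$ satisfy
\[
\Rc(K),\ \iota(K)\ge\Delta_K^{\frac\tau{2^n-1}-\varepsilon}
\qquad\text{and}\qquad
R(K)\ge\begin{cases}\Delta_K^{\frac\tau9-\varepsilon}&\text{if }n=2,\\[2pt]
\Delta_K^{\frac\tau{2(2^n-1)}-\varepsilon}&\text{if }n\ge3.\end{cases}
\]
\end{thm}

Letting $\tau\to\frac1{12}$ improves every exponent in \eqref{eq:man}. For example, the pair $(\frac1{72},\frac1{252})$ becomes $(\frac1{36},\frac1{108})$ in degree $4$, and $(\frac1{588},\frac1{1260})$ becomes $(\frac1{84},\frac1{168})$ in degree $8$.

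\begin{rmk}
We keep $\mathrm{CF}(\tau)$ as a hypothesis because we could not verify one step of its proof. In the arXiv version of \cite{KYZ}, Step II of the proof of Theorem 2.1 uses a union of intervals indexed by all tuples $(k_1,k_2,\ldots)$ with each $k_i$ in a prescribed range. The number of intervals is bounded there by a sum of the lengths of these ranges, whereas the number of tuples is their product. Theorems \ref{thm:main} and \ref{thm:opt} use neither \cite{KYZ} nor \eqref{eq:man}.

One would most like to know that $\Rc(K)$ and $\iota(K)$ equal $\Delta_K^{1/2+o(1)}$ for almost all $K$ of each degree. We do not prove this, nor any unconditional power bound on a set of density exactly one. Since $c$ and $C$ are not computed, Theorem \ref{thm:main} has content only for large $n$.
\end{rmk}

The proof of Theorem \ref{thm:main} uses all $2^n-1$ quadratic subfields of $K$ at once. In each of them, the fundamental totally positive unit produces a product of ramified primes with a totally positive generator. The products of these ideals form a binary linear code, whose coordinates are the ramified primes. A codeword that contains most of the large ramified primes gives a totally positive element of small norm in the codifferent, and this forces the ranks to be large. We cannot compute the code, but its generators satisfy linear equations in Legendre symbols, going back to R\'edei \cite{Re}. We deduce that any property of the generators is at most $4^{2^n-1}$ times as likely as it is for random generators. A covering argument, modelled on Shannon's rate--distortion theorem, shows that a random code fails to contain a good codeword with a far smaller probability.

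Section \ref{sec:pre} converts codewords into rank bounds. Section \ref{sec:dist} compares the code with a random one. Theorems \ref{thm:main} and \ref{thm:opt} are proved in Section \ref{sec:den}, and Theorem \ref{thm:one} in Section \ref{sec:one}.

\subsection*{Notations}
We use the following throughout.
\begin{center}
\begin{tabular}{rl}
$d,\ \theta,\ \eta$ & $2^n$, $\ 2^n-1$, $\ 1/(2d^2)$ respectively\\
$K$ & a real multiquadratic field of degree $d$\\
$\mc G$ & the set $\F_2^n\setminus\{0\}$, with the standard dot product\\
$\mc O_K^\vee$, $\mc O_K^{\vee,+}$ & the codifferent of $K$, and its totally positive elements\\
$\Tr\xi$, $\|\xi\|$ & the trace from $K$ to $\Q$, and the largest absolute value of a conjugate\\
$L$ & $\log X$, where $X$ is a large parameter
\end{tabular}
\end{center}
Implied constants may depend on $n$ and $\varepsilon$. The symbol $o(1)$ refers to $X\to\infty$ with $n$ fixed.

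\section{Preliminaries}\label{sec:pre}

\subsection{Multiquadratic fields}\label{sec:mq}
We use the parametrisation of \cite[Section 3.2]{Man}. A \emph{labelled integer} is a squarefree $f\ge1$ together with a label in $\mc G$ for each prime $p\mid f$. For $j\in\mc G$ let $A_j$ be the product of the primes $p\mid f$ whose label $i$ satisfies $i\cdot j=1$. If the labels span $\F_2^n$, then the $\Q(\sqrt{A_j})$ are the quadratic subfields of a field $K$ of degree $d$. Each $K$ arises from exactly $\#\mathrm{GL}_n(\F_2)$ labelled integers. We have
\begin{equation}\label{eq:disc}
\prod_{j\in\mc G}A_j=f^{d/2},\qquad f^{d/2}\le\Delta_K\le(8f)^{d/2},
\end{equation}
the inequalities by \cite[Satz 2.1]{Sch}. For each fixed integer $k\ge1$ it is classical \cite[Chapter II.5]{Te} that
\begin{equation}\label{eq:SD}
\sum_{f\le X}\mu^2(f)k^{\omega(f)}\sim c_kXL^{k-1},\qquad c_k>0.
\end{equation}

Let $\Omega_X$ be the set of labelled integers $f\le X$, with the uniform probability measure. By \eqref{eq:SD} we have $\#\Omega_X\sim c_\theta XL^{\theta-1}$, the labels span $\F_2^n$ with probability $1-o(1)$, and
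\begin{equation}\label{eq:div}
\PP(q\mid f)\ll\theta^{\omega(q)}/q .
\end{equation}
By \eqref{eq:disc} and \eqref{eq:SD}, a set of fields of probability at most $\rho+o(1)$ in $\Omega_X$ has upper density at most $8\rho$, and a set of probability $\gg1$ has positive lower density. It therefore suffices to prove our theorems in $\Omega_X$.

\subsection{Short lattice vectors}
We recall two known facts. The first follows from \cite[Proposition 7.1]{KT} and \cite[Corollary 3.3]{KY}, as explained in \cite[Section 3.3]{Man}. The second is due to Yatsyna \cite{Ya1}; see also \cite[Propositions 7.2 and 7.4]{KT}.

\begin{prp}\label{prp:known}
\begin{enumerate}[label=\textup{(\arabic*)},wide]
\item We have $\Rc(K)\ll\iota(K)$.
\item If $\delta\in\mc O_K^{\vee,+}$ and $\delta\mc O_K$ contains $M$ totally positive elements of trace $1$, then $\Rc(K)\gg M$ and $R(K)\gg M^{1/2}$.
\end{enumerate}
\end{prp}

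By (1), all our lower bounds for $\iota(K)$ will follow from those for $\Rc(K)$. We also need the following variant of (2), which is proved by the same method.

\begin{lem}\label{lem:rank}
Let $\delta\in\mc O_K^{\vee,+}$ and $\fa=\delta\mc O_K$. Let $\beta_1,\ldots,\beta_k\in\fa$ be linearly independent over $\Q$, with $\Tr\beta_l=0$ and $\|\beta_l\|\le\eta$. Suppose that $U=\Q+\sum_l\Q\beta_l$ contains every $\xi\in\fa$ with $\|\xi\|\le2d$, and contains an element of $\fa$ with trace in $[1,d]$. Then
\[
\Rc(K)\gg M,\qquad R(K)\gg M^{1/2},\qquad\text{where }M=\prod_l\|\beta_l\|^{-1}.
\]
\end{lem}

\begin{proof}
Write $\Tr(\fa\cap U)=t\Z$, with an integer $1\le t\le d$. There is an element $\xi_0=t/d+\sum y_l\beta_l$ of $\fa$ with $|y_l|\le\frac12$. Consider the elements $\xi=\xi_0+\sum x_l\beta_l$ with integers $|x_l|\le\eta/\|\beta_l\|$. There are at least $\eta^dM$ of them. Each has trace $t$ and satisfies $\|\xi-t/d\|\le\frac32d\eta<1/d$. So each is totally positive, with $\|\xi\|\le d$.

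Let $(\Lambda,Q)$ be universal of rank $R$, and choose $v_\xi\in\Lambda$ with $\delta Q(v_\xi)=\xi$. Put $e=1$ if $\Lambda$ is classical and $e=2$ otherwise. Then $e\delta B(v_\xi,v_{\xi'})$ lies in $\fa$, and has size at most $2d$ by the Cauchy--Schwarz inequality. It therefore lies in $U$, and its trace is divisible by $t$. Thus $\frac et\Tr(\delta B)$ is a positive definite integral form on the $\Z$-span of the $v_\xi$. This lattice has rank $r\le dR$, and each $v_\xi$ has norm $e$ in it. An integral lattice of rank $r$ has at most $2r$ vectors of norm $1$. By the classification of root systems it has $O(r^2)$ vectors of norm $2$.
\end{proof}

\subsection{Ambiguous principal ideals}
Let $\varepsilon_j>1$ generate the totally positive units of $\Q(\sqrt{A_j})$. Divide $1+\varepsilon_j$ by the largest rational integer dividing it, call the quotient $\pi_j$, and put
\[
a_j=\pi_j\overline{\pi_j}.
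\]
This invariant is classical; compare \cite{Ku}. The element $\pi_j$ is totally positive and $\pi_j/\overline{\pi_j}=\varepsilon_j$, so $\pi_j^2=a_j\varepsilon_j$. The ideal $(\pi_j)$ is primitive and Galois invariant, and hence is a product of distinct ramified primes. So $a_j$ is a squarefree divisor of $2A_j$, and it is odd if $A_j\equiv1\pmod4$. Moreover $a_j>1$, as otherwise $\varepsilon_j$ would be the square of a totally positive unit.

For $x\in\F_2^{\mc G}$, let $a(x)$ be the product of the primes $p\mid f$ that divide $\prod_{x_j=1}a_j$ to an odd power.

\begin{prp}\label{prp:code}
Let $a=a(x)$, and suppose that $f/a\le\eta\sqrt{A_j}$ for all $j\in\mc G$. Then
\[
\Rc(K)\gg(a^2/f)^{d/4},\qquad R(K)\gg(a^2/f)^{d/8}.
\]
\end{prp}

\begin{proof}
Write $\prod_{x_j=1}a_j=a'q^2$ with $a'$ squarefree and $q\ge1$, so that $a=\gcd(a',f)$. The element $\delta=q\prod_{x_j=1}\pi_j^{-1}$ is totally positive, and $a'\delta^2$ is a unit. Hence
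\[
\fa=\delta\mc O_K=\{\xi\in K : a'\xi^2\in\mc O_K\}.
\]
This ideal is Galois invariant and meets $\Q$ in $\Z$, so $\delta\in\mc O_K^{\vee,+}$. It contains $1$, which has trace $d$. It also contains the elements $\beta_j=\sqrt{A_j}/\gcd(a,A_j)$, which have trace $0$. Since $\gcd(a,A_j)\ge A_ja/f$, we have $\|\beta_j\|\le\eta$. So Lemma \ref{lem:rank} applies with $U=K$. Each prime factor of $f$ divides exactly $d/2$ of the $A_j$, and therefore $M=a^{d/2}f^{-d/4}$.
\end{proof}

\subsection{An upper bound}
The next bound uses Khinchin's flatness theorem, which was applied to norms of indecomposable elements in \cite{MPY}.

\begin{prp}\label{prp:upper}
We have $\iota(K)\ll\Delta_K^{1/2+\varepsilon}$.
\end{prp}

\begin{proof}
Embed $K$ in $\R^d$. If $\alpha$ is indecomposable, then the lattice $\alpha^{-1}\mc O_K$ misses the cube $(0,1)^d$. The flatness theorem (see \cite{KL}) says that a convex body without interior lattice points has lattice width $O(1)$. So the dual lattice $\alpha\mc O_K^\vee$ contains some $\xi\ne0$ with $\|\xi\|\ll1$.

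Every nonzero element of $\mc O_K$ has size at least $1$, so by the same theorem $\mc O_K^\vee$ has covering radius $O(1)$. Its covolume is $\Delta_K^{-1/2}$, which leaves $O(\Delta_K^{1/2})$ possibilities for $\xi$. The ideal $(\alpha)$ divides the integral ideal $\xi(\mc O_K^\vee)^{-1}$. The latter has norm $O(\Delta_K)$, and hence has $O(\Delta_K^\varepsilon)$ divisors. Finally, $(\alpha)$ determines $\alpha$ up to a totally positive unit.
\end{proof}

\section{Distribution of the ambiguous principal ideals}\label{sec:dist}

Let $p_1<\cdots<p_r$ be the odd prime factors of $f$, and put $S_j=\{s : p_s\mid A_j\}$. The index $s$ carries the label of $p_s$. Define an \emph{array} of elements of $\F_2$ by
\[
\leg{p_t}{p_s}=(-1)^{\ell_{st}}\quad(s\ne t),\qquad \leg{-1}{p_s}=(-1)^{y_s},\qquad \leg{2}{p_s}=(-1)^{y'_s}.
\]
Quadratic reciprocity reads $\ell_{st}+\ell_{ts}=y_sy_t$. So the array is determined by its \emph{rows} $(y_s,y'_s,\ell_{s1},\ldots,\ell_{s,s-1})$.

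\subsection{Equidistribution of Legendre symbols}
We let each prime vary in a short interval, as in Smith \cite{Sm}, and estimate character sums as in Fouvry and Kl\"uners \cite{FK}.

Put $z=L^{3\theta+30}$, and cut $(z,\infty)$ into consecutive intervals $(P,(1+1/L)P]$. A prime is \emph{heavy} if it lies in such an interval with $P\ge\exp(L^{1/10})$, and \emph{light} otherwise. A \emph{box} is given by a labelled integer $m$ with no prime factor above $z$, and finitely many distinct labelled intervals. It consists of all labelled integers obtained by multiplying $m$ by one prime from each of these intervals. Given a parameter $\nu\ge1$, we call a box \emph{good} if
\begin{enumerate}[label=(\alph*)]
\item it is contained in $\Omega_X$, and $m\le z^\nu$;
\item each of its intervals contains at least $P/L^4$ primes;
\item in its elements, every label is carried by at most $0.2\log L$ light primes, and by between $0.8\log L$ and $\log L$ heavy primes.
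\end{enumerate}
The sets $S_j$, and the set $H$ of indices of heavy primes, are constant on a box.

The \emph{model} of a box is the following random array. Choose the light primes uniformly as in the box, and then choose the rows $s\in H$ independently and uniformly. Given the light primes, this is the uniform distribution on the completions of the array that obey reciprocity. In particular, the model is invariant under permutations of $H$.

\begin{lem}\label{lem:box}
Let $\nu=\nu(X)$ tend to infinity sufficiently slowly. Then the good boxes have total probability $1-o(1)$. Uniformly over the good boxes, the array of a random element of the box is within $o(1)$ of the model in total variation.
\end{lem}

\begin{proof}
We first take $\nu$ fixed. By \eqref{eq:div} we have $\EE\log m\ll\log z$, so $\PP(m>z^\nu)\ll1/\nu$. The sum of $1/p$ over an interval is at most $2/L$. Hence $f$ has two prime factors in one interval with probability $O(\log L/L)$. There are $O(L^2)$ intervals below $X$, so (b) fails with probability $O(L^{-2})$.

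For (c), let $N$ count the prime factors of $f$ that have a given label and lie in a set $\mc P$ of primes up to $X$. We use the standard bound $\sum_{f\le X}g(f)\ll XL^{-1}\exp(\sum_{p\le X}g(p)/p)$, valid for nonnegative multiplicative $g$ supported on squarefree integers and bounded on primes \cite[Theorem III.3.5]{Te}. It gives
\[
\EE\,t^N\ll\exp\Big((t-1)\sum_{p\in\mc P}\frac1p\Big)\qquad(\tfrac12\le t\le2).
\]
The sum is $0.1\log L+O(1)$ for the light primes and $0.9\log L+O(1)$ for the heavy primes. By Markov's inequality, (c) holds with probability $1-o(1)$. Under (c), the value of $f$ varies in its box by a factor $1+O(\log L/L)$. By \eqref{eq:SD}, the requirement that the box lie in $\Omega_X$ then discards probability $o(1)$.

Now fix a good box, and note that $2^r\le L^\theta$. Let $s\in H$. A nontrivial character of row $s$ has the form $\psi=\chi(p_s)\prod_{t\in I}\leg{p_t}{p_s}$. Here $\chi$ is a character modulo $8$ and $I\subseteq\{1,\ldots,s-1\}$, and $\chi\neq1$ if $I$ is empty. We claim that
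\begin{equation}\label{eq:char}
\EE\,\big|\EE(\psi\mid p_1,\ldots,p_{s-1})\big|\ll_\nu L^{-\theta-2}.
\end{equation}
Suppose that $p_t>z$ for some $t\in I$. By \cite[Lemma 15]{FK}, for coefficients of modulus at most $1$ supported on odd squarefree integers,
\[
\sum_{k\le Y}\sum_{k'\le Y'}b_kb'_{k'}\leg{k'}{k}\ll YY'\big(Y^{-1/3}+Y'^{-1/3}\big).
\]
Apply this in the variables $p_s$ and $p_t$, with the other primes fixed. By (b), the left side of \eqref{eq:char} is $O(L^8z^{-1/3})$, as required. If there is no such $t$, then $\psi$ is a nonprincipal Dirichlet character modulo $8m$, evaluated at $p_s$. Since $p_s$ is heavy, $8m$ is at most a fixed power of $\log p_s$. So \eqref{eq:char} follows from (b) and the Siegel--Walfisz theorem.

Sum \eqref{eq:char} over the $O(L^\theta)$ characters. By Fourier inversion, replacing row $s$ by an independent uniform row changes the joint law of $p_1,\ldots,p_{s-1}$ and row $s$ by $O_\nu(L^{-2})$ in total variation. The earlier rows are functions of $p_1,\ldots,p_{s-1}$. We may therefore replace the heavy rows one at a time, starting from the last, with total error $O_\nu(rL^{-2})$. This tends to zero for each fixed $\nu$, and hence also if $\nu\to\infty$ slowly enough.
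\end{proof}

We fix such a function $\nu$. All error terms below are uniform over the good boxes.

\subsection{The R\'edei equations}
Write $a_j=2^e\prod_{s\in S_j}p_s^{v(s)}$ with $(e,v)\in\F_2\times\F_2^{S_j}$, and let $\kappa_j$ be the exponent of $2$ in $A_j$. Since $a_j$ is a norm from $\Q(\sqrt{A_j})$, the Hilbert symbol $(a_j,A_j)_{p_s}$ is trivial. For $s\in S_j$ this symbol equals $\leg{a_j}{p_s}$ if $v(s)=0$, and $\leg{-a_jA_j/p_s^2}{p_s}$ if $v(s)=1$. Hence
\begin{equation}\label{eq:redei}
\sum_{t\in S_j\setminus\{s\}}\big(v(s)+v(t)\big)\ell_{st}=v(s)y_s+\big(e+\kappa_jv(s)\big)y'_s\qquad(s\in S_j).
\end{equation}
For any array, let $V_j$ be the vector space of solutions $(e,v)$ of \eqref{eq:redei}. For the array of a field, $a_j$ gives a nonzero element of $V_j$.

Let $E\subseteq\mc G$, and consider a tuple $(e_j,v_j)_{j\in E}$ with $(e_j,v_j)\in\F_2\times\F_2^{S_j}$. The set $E_s=\{j\in E : s\in S_j\}$ depends only on the label of $s$. We call $(v_j(s))_{j\in E_s}$ the \emph{pattern} of $s$. The tuple is \emph{full} if, for every label, every possible pattern occurs at a heavy index with that label.

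\begin{lem}\label{lem:prob}
In the model of a good box, condition on the light primes and on all $y_s,y'_s$. Let $\varpi$ be the probability that a given tuple satisfies $(e_j,v_j)\in V_j$ for all $j\in E$, and put $N=\sum_{j\in E}\#S_j$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If the tuple is full, then $\varpi\le2^{\#E-N}$.
\item Let $k\in E$. If the subtuple indexed by $E\setminus\{k\}$ is full, and $v_k$ is not constant on $S_k\cap H$, then $\varpi\ll2^{-N}$.
\end{enumerate}
\end{lem}

\begin{proof}
After conditioning there is one independent uniform unknown for each pair $\{s,t\}$ meeting $H$. Both $\ell_{st}$ and $\ell_{ts}$ equal this unknown up to a constant. The conditions \eqref{eq:redei} are $N$ affine equations in the unknowns, indexed by the pairs $(j,s)$ with $j\in E$ and $s\in S_j$.

(1) Take a combination of the equations, with coefficients $\lambda_j(s)$, whose linear part vanishes. This means that
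\begin{equation}\label{eq:rel}
\sum_{j\in E_s\cap E_t}\big(\lambda_j(s)+\lambda_j(t)\big)\big(v_j(s)+v_j(t)\big)=0\qquad\text{for all $s$ and all $t\in H$}.
\end{equation}
We show that each $\lambda_j$ is constant on $S_j$. The system then has rank at least $N-\#E$, which proves (1).

Let $s$ and $s'$ have the same label, with $s'\in H$, and suppose that their patterns differ in exactly one coordinate $k$. Then \eqref{eq:rel} for $(s,s')$ gives $\lambda_k(s)=\lambda_k(s')$. Given $j\in E_s\setminus\{k\}$, choose a label $i$ with $i\cdot j=1$ and $i\cdot k=0$. Choose $t,t'\in H$ with label $i$ whose patterns differ exactly in the coordinate $j$. Adding \eqref{eq:rel} for the four pairs in $\{s,s'\}\times\{t,t'\}$ gives
\[
\sum_{l\in E_s\cap E_t}\Big[\big(\lambda_l(s)+\lambda_l(s')\big)\big(v_l(t)+v_l(t')\big)+\big(\lambda_l(t)+\lambda_l(t')\big)\big(v_l(s)+v_l(s')\big)\Big]=0 .
\]
As $k\notin E_t$, this reduces to $\lambda_j(s)=\lambda_j(s')$.

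By fullness, any two indices with the same label and nonempty patterns are joined by a chain of such pairs $\{s,s'\}$. So $\lambda_j(s)$ depends only on $j$ and the label of $s$. Finally, let $s\in S_j$ and let $i$ be any label with $i\cdot j=1$. Choose $t,t'\in H$ with label $i$ whose patterns differ exactly in the coordinate $j$. Adding \eqref{eq:rel} for $(s,t)$ and $(s,t')$ gives $\lambda_j(s)=\lambda_j(t)$.

(2) Let $T\subseteq H$ contain one index for each combination of label and pattern that occurs in $H$. Then $\#T\ll1$. Fix $s\notin T$. For $t\in T$, the coefficient of $\ell_{st}$ in the equation $(j,s)$ is $\phi_j(t)=v_j(s)+v_j(t)$ if $t\in S_j$, and $\phi_j(t)=0$ otherwise.

We claim that the functions $\phi_j$ with $j\in E_s$ are linearly independent on $T$. Suppose that $\sum_{j\in J}\phi_j=0$ with $J\neq\emptyset$. The hypothesis on $v_k$ excludes $J=\{k\}$. So we may choose $j\in J\setminus\{k\}$, and a label $i$ with $i\cdot j=1$ and $i\cdot k=0$. There are $t,t'\in T$ with label $i$ whose patterns differ exactly in the coordinate $j$. The sum takes different values at $t$ and $t'$, a contradiction.

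The unknowns $\ell_{st}$ with $t\in T$ do not occur in the equations of any other index outside $T$. So the equations $(j,s)$ with $s\notin T$ are independent, and there are $N-O(1)$ of them.
\end{proof}

\begin{lem}\label{lem:full}
In the model of a good box, with probability $1-o(1)$, every tuple of nonzero elements $(e_j,v_j)\in V_j$, indexed by any $E\subseteq\mc G$, is full.
\end{lem}

\begin{proof}
Let $(e,v)\ne0$, with $v$ constant on $S_j\cap H$. For each $s\in S_j\cap H$, \eqref{eq:redei} is then a linear equation in row $s$ alone. It is nontrivial: it involves $y_s$ if $v(s)=1$, and it involves $y'_s$ or some $\ell_{st}$ if $v(s)=0$. So $(e,v)\in V_j$ with probability at most $2^{-\#(S_j\cap H)}$. There are at most $2^{\#(S_j\setminus H)+2}$ such pairs $(e,v)$. By (c), with probability $1-o(1)$ none of them lies in $V_j$, for any $j$.

The empty tuple is full. On the event just described, a minimal counterexample to the lemma therefore satisfies the hypothesis of Lemma \ref{lem:prob}(2). For a given $E$, condition (c) shows that only $O(2^N(1-2^{-\theta})^{0.8\log L})=o(2^N)$ tuples are not full. A union bound finishes the proof.
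\end{proof}

\begin{prp}\label{prp:dom}
Fix a good box, and a subset $\mc B$ of $\prod_{j\in\mc G}\F_2^{S_j}$ of relative size $\rho$. The proportion of elements of the box for which the exponent vectors of the odd parts of the $a_j$ form an element of $\mc B$ is at most $4^\theta\rho+o(1)$, uniformly in $\mc B$.
\end{prp}

\begin{proof}
By Lemmas \ref{lem:box} and \ref{lem:full}, this proportion exceeds by at most $o(1)$ the expected number, in the model, of full tuples in $\prod_jV_j$ with $(v_j)_j\in\mc B$. There are $2^\theta$ choices for $(e_j)_j$ and $\rho2^N$ choices for $(v_j)_j$. Now apply Lemma \ref{lem:prob}(1) with $E=\mc G$.
\end{proof}

\section{Density results}\label{sec:den}

\subsection{Large prime factors and random codes}
Give the index $s$ the weight $w_s=(\log P)/L$ if $p_s$ lies in the interval $(P,(1+1/L)P]$, and $w_s=0$ if $p_s\le z$. The weights are constant on each box and do not depend on the labels, and $p_s\ge X^{w_s}$. Put
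\[
w(T)=\sum_{s\in T}w_s,\qquad T(y)=\{s : \theta w_s>y\},\qquad E_1(y)=\int_y^\infty e^{-t}\,\frac{dt}t .
\]

\begin{lem}\label{lem:PD}
Given $y,\varepsilon>0$, there are $c,C>0$ independent of $n$ such that, outside an event of probability at most $Ce^{-c\theta}+o(1)$ in $\Omega_X$,
\[
\Big|\frac{\#T(y)}\theta-E_1(y)\Big|\le\varepsilon,\qquad
\big|w(T(y))-e^{-y}\big|\le\varepsilon,\qquad
\Big|w(T(y)\cap S_j)-\frac{e^{-y}}2\Big|\le\varepsilon\quad(j\in\mc G).
\]
\end{lem}

\begin{proof}
An integer $f\le X$ occurs with probability proportional to $\mu^2(f)\theta^{\omega(f)}$. By \cite[Theorem 1.1]{EG}, the numbers $(\log p)/L$ for $p\mid f$, in decreasing order, converge in law to the Poisson--Dirichlet distribution with parameter $\theta$. The same then holds for the weights. Given $f$, the labels are independent and uniform. By \cite[Chapter 9]{Ki}, the labelled limit can be constructed as follows. Take one Poisson process on $(0,\infty)$ of intensity $e^{-t}\,dt/t$ for each label, independently, and divide all points by their total sum.

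The quantities in the lemma are almost surely continuous functions of the $\lceil\theta/y\rceil$ largest labelled points, so it suffices to treat the limit. In a single process, consider the number of points above $y'$, their sum, and the sum of all points. These variables have means $E_1(y')$, $e^{-y'}$ and $1$, and their moment generating functions are finite near $0$. Apply Chernoff's bound to their sums over all $\theta$ labels, and over the $d/2$ labels with $i\cdot j=1$. Taking $y'=(1\pm\varepsilon')y$ with $\varepsilon'$ small gives the lemma.
\end{proof}

A \emph{random column} $\gamma\in\F_2^{\mc G}$ is produced by choosing a label $i$ uniformly, taking the coordinates $\gamma_j$ with $i\cdot j=1$ independent and uniform, and setting the others to zero. We call $\gamma_1,\ldots,\gamma_b\in\F_2^{\mc G}$ \emph{balanced} on a set $\mc X\subseteq\F_2^{\mc G}$ if the map $x\mapsto(x\cdot\gamma_1,\ldots,x\cdot\gamma_b)$ takes each value in $\F_2^b$ at least $2^{-b-1}\#\mc X$ times on $\mc X$.

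\begin{lem}\label{lem:bal}
If $\#\mc X\ge2^{\theta/100}$, then $b$ independent random columns are balanced on $\mc X$ with probability at least $1-C_b\theta^{-1/2}$, where $C_b$ depends only on $b$.
\end{lem}

\begin{proof}
Suppose that $x\ne0$ has support of size $q$, spanning a subspace of $\F_2^n$ of dimension $k$. Then $\EE(-1)^{x\cdot\gamma}$ is the probability that $i$ is orthogonal to this subspace. It is nonnegative and at most $2^{-k}\le1/q$. At most $(\theta+1)^{\sqrt\theta}$ vectors have support of size at most $\sqrt\theta$. For nonempty $I\subseteq\{1,\ldots,b\}$, let $\Phi_I$ be the average of $\prod_{l\in I}(-1)^{x\cdot\gamma_l}$ over $x\in\mc X$. Expanding the square gives
\[
\EE\,\Phi_I^2\le\theta^{-1/2}+(\theta+1)^{\sqrt\theta}\,2^{-\theta/100}.
\]
By Fourier inversion, the columns are balanced as soon as $|\Phi_I|\le2^{-b-1}$ for all $I$. Now use Markov's inequality.
\end{proof}

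\subsection{Proof of Theorem \ref{thm:main}}
By enlarging $C$ we may assume that $n$ exceeds any given absolute constant. Let $\ent(\rho)=-\rho\log_2\rho-(1-\rho)\log_2(1-\rho)$, and put
\[
T_1=T(0.35),\quad T_2=T(0.1)\setminus T(0.35),\quad T_3=T(10^{-4})\setminus T(0.1),\quad(\rho_1,\rho_2,\rho_3)=(1,\tfrac34,\tfrac12).
\]
We look for a codeword that contains a proportion $\rho_k$ of the primes indexed by $T_k$. Call the weights \emph{typical} if
\begin{equation}\label{eq:typ}
\begin{gathered}
\sum_k\#T_k\le9\theta,\qquad \sum_k\big(1-\ent(\rho_k)\big)\#T_k\le0.989\,\theta,\\
\sum_k\rho_kw(T_k)\ge0.902,\qquad w(T(10))\le10^{-4}.
\end{gathered}
\end{equation}
We have $E_1(0.35)=0.7942\ldots$, $E_1(0.1)=1.8229\ldots$ and $1-\ent(\frac34)=0.1887\ldots$, and
\begin{gather*}
E_1(10^{-4})<8.7,\qquad E_1(0.35)+\big(1-\ent(\tfrac34)\big)\big(E_1(0.1)-E_1(0.35)\big)<0.9887,\\
\tfrac14e^{-0.35}+\tfrac14e^{-0.1}+\tfrac12e^{-0.0001}>0.9023,\qquad e^{-10}<5\cdot10^{-5}.
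\end{gather*}
So Lemma \ref{lem:PD} shows that, outside an event of probability $Ce^{-c\theta}+o(1)$, the weights are typical and $A_j\ge X^{1/4}$ for every $j$.

To a tuple $(v_j)\in\prod_j\F_2^{S_j}$ attach the columns $\gamma_s=(v_j(s))_{j\in\mc G}$, where $v_j(s)=0$ for $s\notin S_j$. Call the tuple \emph{bad} if there is no $x\in\F_2^{\mc G}$ with
\begin{equation}\label{eq:goal}
w\big(\{s : x\cdot\gamma_s=1\}\big)\ge0.901 .
\end{equation}
Fix an integer $f$ with typical weights. Choose its labels uniformly at random, and then choose $(v_j)$ uniformly at random. The $\gamma_s$ are then independent random columns. We claim that the tuple is bad with probability at most $8^{-\theta}$.

Fix an absolute constant $b$, divisible by $4$, with $9\log_2(2b+2)\le0.001\,b$. Split each $T_k$ into blocks of $b$ consecutive indices, leaving fewer than $b$ indices over. Start with $\mc X=\F_2^{\mc G}$, and reveal the columns one block at a time. If the columns of a block in $T_k$ are balanced on the current set $\mc X$, keep only those $x\in\mc X$ for which $x\cdot\gamma_s=1$ for exactly $\rho_kb$ indices $s$ of the block. Otherwise skip the block. A step of the first kind keeps a proportion at least
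\[
\binom b{\rho_kb}2^{-b-1}\ge\frac{2^{-(1-\ent(\rho_k))b}}{2b+2}
\]
of $\mc X$. By \eqref{eq:typ} and the choice of $b$, we have $\#\mc X\ge2^{(1-0.989-0.001)\theta}=2^{\theta/100}$ at every stage. By Lemma \ref{lem:bal}, each block is skipped with probability at most $C_b\theta^{-1/2}$, conditionally on the earlier blocks. For large $n$, the probability that more than $10^{-5}\theta/b$ blocks are skipped is therefore at most
\[
2^{9\theta}\big(C_b\theta^{-1/2}\big)^{10^{-5}\theta/b}\le8^{-\theta}.
\]

Suppose that at most $10^{-5}\theta/b$ blocks are skipped, and take any $x$ in the final set $\mc X$. The skipped and leftover indices number at most $10^{-5}\theta+3b$. By the last condition in \eqref{eq:typ}, their weight is at most $2\cdot10^{-4}+30b/\theta$. Now let $I\subseteq T_k$ be a block that was not skipped. It contributes $w(I)$ to \eqref{eq:goal} if $k=1$, and at least $\rho_kw(I)-b(\max_Iw_s-\min_Iw_s)$ if $k=2,3$. The differences $\max_Iw_s-\min_Iw_s$ for the blocks in $T_2\cup T_3$ add up to at most $1/\theta$. So the left side of \eqref{eq:goal} is at least $0.902-2\cdot10^{-4}-31b/\theta$, which exceeds $0.901$ for large $n$. This proves the claim.

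Apply Proposition \ref{prp:dom} to the set of bad tuples in each good box with typical weights, and average over these boxes. By the claim, the probability in $\Omega_X$ that the weights are typical and the $a_j$ give a bad tuple is at most $4^\theta8^{-\theta}+o(1)$.

Outside an event of probability $Ce^{-c\theta}+2^{-\theta}+o(1)$, we thus have $A_j\ge X^{1/4}$ for all $j$, and $a=a(x)\ge X^{0.901}$ for some $x$. Then $f/a\le X^{0.099}\le\eta\sqrt{A_j}$ for large $X$. Proposition \ref{prp:code} gives
\[
\Rc(K)\gg\big(X^{d/2}\big)^{0.401},\qquad R(K)\gg\big(X^{d/2}\big)^{0.2005}.
\]
Since $\Delta_K\le(8X)^{d/2}$, the theorem follows from Proposition \ref{prp:known}(1) and Section \ref{sec:mq}. \qed

\subsection{Proof of Theorem \ref{thm:opt}}
The upper bounds follow from Propositions \ref{prp:known}(1) and \ref{prp:upper}. For the lower bounds we may assume that $\varepsilon<1/(8n)$.

Consider the labelled integers $f=f_0q_1\cdots q_n$ of the following form. The factor $f_0\le X^\varepsilon$ is odd. The $q_k$ are distinct primes, labelled by the standard basis vectors of $\F_2^n$. The primes $q_1,\ldots,q_{n-1}$ lie in $(X^{1/(2n)},X^{3/(4n)}]$, and $q_n$ is such that $X/2<f\le X$. By the prime number theorem and \eqref{eq:SD}, their number is
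\[
\gg\frac XL\sum_{\substack{f_0\le X^\varepsilon\\ f_0\text{ odd}}}\frac{\mu^2(f_0)\theta^{\omega(f_0)}}{f_0}\gg XL^{\theta-1}.
\]
So the good boxes that contain such an integer have total probability $\gg1$. Fix one of them. Each of its elements has the form $f_0q_1\cdots q_n\asymp X$, with $f_0\ll X^\varepsilon$ odd and heavy primes $q_k\gg X^{1/(2n)}$. Every $A_j$ is divisible by some $q_k$.

Now take $j=(1,\ldots,1)$, so that $q_1\cdots q_n\mid A_j$. In the model, the event $\sum_{s\in S_j}y_s=0$ has probability $\frac12$. It expresses the congruence $A_j\equiv1\pmod4$, and we condition on it. Let $Z$ be the number of nonzero $v$ with $(0,v)\in V_j$. For an actual field $a_j$ is odd in this case, so Lemma \ref{lem:box} gives $Z\ge1$ with probability $1-o(1)$. Also $Z\ne2$, because $Z+1$ is a power of $2$. By Lemma \ref{lem:prob}(1) with $E=\{j\}$, the expected number of full solutions $(0,v)$ is at most $2$. Together with Lemma \ref{lem:full} this gives
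\[
\PP(Z=1)+3\,\PP(Z\ge3)\le2+o(1),\qquad\text{and hence}\qquad\PP(Z=1)\ge\tfrac12-o(1).
\]

Only $o(2^{\#S_j})$ vectors $v$ take the value $1$ on less than a third of $S_j\cap H$. By the same two lemmas, with probability $1-o(1)$ no nonzero solution is among them. So with probability at least $\frac12-o(1)$ there is a unique nonzero solution, and it takes the value $1$ on at least a third of $S_j\cap H$. This event and the conditioned model are both invariant under permutations of $S_j\cap H$. Therefore, with probability at least $\frac12\,3^{-n}-o(1)$, there is a unique nonzero solution and it takes the value $1$ at the indices of $q_1,\ldots,q_n$.

By Lemma \ref{lem:box}, we conclude that $q_1\cdots q_n\mid a_j\mid f$ for a proportion at least $\frac14\,3^{-n}-o(1)$ of the box. For these fields $f/a_j\ll X^\varepsilon$, while $\sqrt{A_k}\gg X^{1/(4n)}$ for all $k$. Proposition \ref{prp:code} with $a=a_j$ gives $\Rc(K)\gg\Delta_K^{1/2-\varepsilon}$ and $R(K)\gg\Delta_K^{1/4-\varepsilon/2}$. As $\varepsilon$ is arbitrary, the theorem follows. \qed

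\section{Lifting from a quadratic subfield}\label{sec:one}

In \cite{Man}, elements of trace $1$ in a quadratic subfield are treated as vectors of norm $2^{n-1}$, and this costs a factor of about $2^n$ in the exponent. To prove Theorem \ref{thm:one}, we show that the loss can be avoided for almost all $K$.

\subsection{The setup}
Assume $\mathrm{CF}(\tau)$, and call $D$ \emph{exceptional} if it is counted there. Let $F=\Q(\sqrt D)$ with $D$ not exceptional, so that some partial quotient $u$ of odd index exceeds $D^\tau$. By \cite[Section 3]{KT} (see also the proof of \cite[Proposition 3.2]{Man}), there are $\delta\in\mc O_F^{\vee,+}$ and $\xi_0,\beta\in\delta\mc O_F$, with $\beta\neq0$, such that the elements
\[
\xi_l=\xi_0+l\beta\qquad(0\le l\le u)
\]
are totally positive and satisfy $\Tr_{F/\Q}\xi_l=1$. In particular $\beta$ has trace $0$ and $\|\beta\|<1/u$. We fix these data once for each $D$.

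In $\Omega_X$ we may assume that $f\ge X^{2/3}$. Let $A_j$ be the largest of the radicands. By \eqref{eq:disc} we have $A_j\ge f^{d/(2\theta)}\ge X^{1/3}$. By \eqref{eq:div}, the probability that $A_j$ is exceptional is $\ll\sum\theta^{\omega(D)}/D$, summed over the exceptional $D\ge X^{1/3}$. This is $o(1)$ by $\mathrm{CF}(\tau)$. So we may take $D=A_j$, and then
\begin{equation}\label{eq:u}
u\gg\Delta_K^{\tau/\theta}.
\end{equation}
We treat each $j$ separately. Note that $\delta\in\mc O_K^{\vee,+}$, and put $\fa=\delta\mc O_K$.

We have $K=F\oplus\bigoplus_kF\sqrt{A_k}$, where $k$ runs over representatives of the nonzero classes of $\F_2^n$ modulo $j$. Let $\fa_k=\fa\cap F\sqrt{A_k}$. The projection to $F\sqrt{A_k}$ is a signed average over $\operatorname{Gal}(K/F)$. So it does not increase $\|\cdot\|$, and it maps $\fa$ into $\frac2d\fa_k$. Write $A_k=gh$ with $g=\gcd(A_k,D)$. The odd prime factors of $h$ are unramified in $F$, and comparing valuations gives
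\begin{equation}\label{eq:Gamma}
\sqrt h\,\Gamma\subseteq\fa_k\subseteq\tfrac12\sqrt h\,\Gamma,\qquad\text{where }\Gamma=\delta\sqrt g\,\{y\in F : gy^2\in\mc O_F\}.
\end{equation}
The rank two lattice $\Gamma$ depends only on $D$ and $g$.

\subsection{Proof of Theorem \ref{thm:one} for \texorpdfstring{$n\ge3$}{n at least 3}}
Suppose that a successive minimum of some $\fa_k$, with respect to $\|\cdot\|$, lies in $(\eta,d^2]$. For given $D$ and $g$, \eqref{eq:Gamma} then confines $h$ to two intervals whose endpoints have bounded ratio. The primes of $D$ have $d/2$ possible labels, those of $h$ have $d/4$, and those of $f/(Dh)$ have $d/4-1\ge1$. Summing over labelled $D$ and $h$ and using \eqref{eq:SD}, we find that this happens for
\[
\ll\sum_D\sum_h\frac X{Dh}L^{d/4-2}\ll X\,L^{d/2}\,L^{d/4-1}\,L^{d/4-2}=XL^{\theta-2}
\]
elements of $\Omega_X$. We may discard them.

Apply Lemma \ref{lem:rank} to $\beta$, together with independent vectors of each $\fa_k$ that realise its successive minima not exceeding $\eta$. The space $U$ contains $F=\Q+\Q\beta$. In particular it contains $\xi_0$, which has trace $d/2$. If $\xi\in\fa$ and $\|\xi\|\le2d$, then $d/2$ times its projection to $F\sqrt{A_k}$ is an element of $\fa_k$ of size at most $d^2$. This element lies in the span of the chosen vectors, so $\xi\in U$. The lemma gives $\Rc(K)\gg u$ and $R(K)\gg u^{1/2}$, and we conclude by \eqref{eq:u}. \qed

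\subsection{Proof of Theorem \ref{thm:one} for \texorpdfstring{$n=2$}{n=2}}
Now there is a single $k$, and $f=Dh$. Write the elements of $K$ as $x+w$, with $x\in F$ and $w\in F\sqrt{A_k}$. Such an element has conjugates $x_1\pm w_1$ and $x_2\pm w_2$, and trace $2(x_1+x_2)$. If the trace is $1$, it is totally positive exactly when
\begin{equation}\label{eq:pos}
|w_1|<x_1<\tfrac12-|w_2|.
\end{equation}

Let $\lambda$ be the least value of $|w_1|+|w_2|$ on the elements of $\fa$ of trace $1$, with $\lambda=\infty$ if there are none. By \eqref{eq:Gamma}, the components $w$ of these elements form a union of cosets of $\sqrt h\,\Gamma$ in $\frac14\sqrt h\,\Gamma$. So $\lambda/\sqrt h$ takes at most $16$ finite values for given $D$ and $g$. It follows that $\frac12-\frac1L<\lambda<\frac12$ holds for only
\[
\ll\sum_{D\le X}2^{\omega(D)}\Big(\frac X{DL}+1\Big)\ll XL
\]
elements of $\Omega_X$. We discard these.

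Suppose that $\lambda\le\frac12-\frac1L$. Adding $\beta$ changes $x_1$ by less than $1/u$, and preserves both $w$ and the trace. By \eqref{eq:pos}, the ideal $\fa$ contains at least $u/L-1$ totally positive elements of trace $1$. Proposition \ref{prp:known}(2) gives $\Rc(K)\gg u/L$ and $R(K)\gg(u/L)^{1/2}$.

Suppose finally that $\lambda\ge\frac12$. Then every totally positive element of $\fa$ has trace at least $2$. In a universal lattice of rank $R$, choose $v_l$ with $\delta Q(v_l)=\xi_l$. For $l\ne l'$ put $b=\Tr(\delta B(v_l,v_{l'}))\in\frac12\Z$. The elements $\delta Q(v_l\pm v_{l'})$ of $\fa$ are totally positive and have trace $4\pm2b$, so $|b|\le1$. If the lattice is classical and $l\equiv l'\pmod2$, these elements lie in $2\fa$, which forces $b=0$. Hence $\Rc(K)\ge u/8$.

In general, the $v_l$ give $u+1$ unit vectors in $\R^{4R}$ with mutual inner products in $[-1,-\frac14]\cup\{0,\frac14,\frac12\}$. By a theorem of Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS}, a set of unit vectors in $\R^r$ with mutual inner products in $[-1,-\alpha_0]\cup\{\alpha_1,\ldots,\alpha_q\}$, where $\alpha_0>0$, has $O_{\alpha_0,q}(r^q)$ elements. Hence $R(K)\gg u^{1/3}$. In both cases the theorem follows from \eqref{eq:u}. \qed

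\end{document}
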